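# The boundary Harnack principle for fully nonlinear equations in Hölder and Dini domains

Claude

*Autonomous unpublished manuscript*

## Abstract

We study positive solutions of homogeneous fully nonlinear elliptic and parabolic equations above the graph of a continuous function. If the graph is Dini continuous, the Carleson estimate holds for every operator which is invariant under vertical translations, and the boundary Harnack principle holds when the operator is also convex. Neither the Dini condition nor convexity can be dropped. For every mildly regular modulus which is not Dini, both estimates fail in dimensions $n\ge3$, even for the Laplacian. For a concave operator with constant coefficients, the boundary Harnack principle can fail in a Hölder domain.

## 1. Introduction

An equation satisfies the boundary Harnack principle in a domain if any two positive solutions which vanish on a piece of the boundary vanish there at the same rate. This principle is a basic tool in potential theory and in free boundary problems. For linear elliptic equations in divergence form it holds in all Hölder domains [BBB]. In nondivergence form it holds for Hölder exponents above $1/2$ and can fail below $1/2$ [BB3]. Linearization therefore says nothing about an equation $F(D^2u)=0$ in rougher domains.

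Our aim is to decide whether such equations satisfy the principle in all Hölder domains, and to find the exact modulus of continuity which the boundary must have. Write $x=(x',x_n)$. We consider $u_t=F(D^2u,x')$ for Isaacs (I) and Bellman (B) operators:

$$\text{(I)}\qquad F(M,x')=\inf_\alpha\sup_\beta\operatorname{tr}\big(a^{\alpha\beta}(x')M\big),$$

$$\text{(B)}\qquad F(M,x')=\sup_\beta\operatorname{tr}\big(a^{\beta}(x')M\big).$$

The matrices are symmetric, with eigenvalues in $[\nu,\nu^{-1}]$. They are Lipschitz in $x'$ uniformly in the indices, but no estimate depends on the Lipschitz constant.

A *modulus* is a continuous, increasing, concave function $\psi$ with $\psi(0)=0$. Let $g$ be continuous, with $|g(x')-g(y')|\le\psi(|x'-y'|)$ for $|x'|,|y'|\le4$. Put
$$\Omega=\{x_n>g(x')\},\qquad \Gamma=\partial\Omega,\qquad A=(0,g(0)+1),$$
$$D_\rho=\{|x'|<\rho,\ 0<x_n-g(x')<\rho\},\qquad C_\rho=D_\rho\times(-\rho,\rho).$$
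The *Dini condition* is
$$\int_0^1\frac{\psi(r)}r\,dr<\infty.\tag{1.1}$$

THEOREM 1.1. *Let $F$ be of the form* (I), *and let* (1.1) *hold. If $v\ge0$ is a solution in $C_4$ which vanishes continuously on $\Gamma$, then*
$$\sup_{C_2}v\le N\,v(A,3),\qquad N=N(n,\nu,\psi).\tag{1.2}$$

THEOREM 1.2. *Suppose in addition that $F$ is of the form* (B). *Then for every positive solution $u$ in $C_4$,*
$$\sup_{C_1}\frac vu\le N\,\frac{v(A,3)}{u(A,-3)},\qquad N=N(n,\nu,\psi).\tag{1.3}$$

Stationary solutions give the elliptic statements. The next two theorems show that the hypotheses are needed already in the elliptic case.

THEOREM 1.3. *Let $n\ge3$ and $\nu\in(0,1]$. Suppose that* (1.1) *fails and that $r^{-1/2}\psi(r)$ is nonincreasing for small $r$. Then there is a function $g$, whose modulus is a multiple of $\psi$, with the following property. For every $F$ of the form* (I) *there are bounded positive solutions $v_j$ of $F(D^2v,x')=0$ in $D_4$, vanishing continuously on $\Gamma$, such that*
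$$\sup_{D_1}v_j/v_j(A)\to\infty.$$
*Hence* (1.2) *fails, and so does* (1.3) *with $u=v_1$.*

THEOREM 1.4. *There exist a dimension $n$, a concave operator $F(M)$ of the form* (I) *with constant coefficients, and $g\in C^{1/50}$ with the following property. There are positive solutions $u,v_1,v_2,\dots$ of $F(D^2u)=0$ in $D_4$, all vanishing continuously on $\Gamma$, such that $v_j\le5$ and*
$$\sup_{D_1}v_j/u\to\infty.$$

*Remark* 1.1. For $\psi(r)=(\log\frac1r)^{-\alpha}$ near $0$ and $n\ge3$, the estimate (1.3) for an operator (B) holds in all domains with modulus a multiple of $\psi$ exactly when $\alpha>1$. The dimension in Theorem 1.4 is very large. We do not decide what happens for nonconvex operators in low dimensions, or for Pucci's minimal operator.

For Lipschitz domains the estimates (1.2) and (1.3) are classical; see [B], [FSY]. Hölder exponents above $1/2$ are treated in [BB3], [KiS], [DS1]. Aikawa [A1], [A2] studied the Laplacian for moduli of logarithmic and Dini type. The closest work is that of De Silva and Savin [DS2], with parabolic counterparts in [DS3]. Their analytic proof for all Hölder exponents extends to elliptic nondivergence operators independent of $x_n$, and they also comment on fully nonlinear operators. We therefore claim no novelty for the elliptic Hölder case of Theorems 1.1 and 1.2. What we add is the nonlinear parabolic result under (1.1), and Theorems 1.3 and 1.4. We know of no earlier proof of Theorem 1.3 for a general modulus, even for the Laplacian.

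Section 3 uses three known devices. Harnack chains which run vertically past a negligible part of the complement come from [BB2], [A1], [DS2]; we measure negligibility by subsolutions instead of capacity. The iteration proving Theorem 1.1 is Domar's [D]. The induction proving Theorem 1.2 is the box method of [BB1], applied to the negative part of a combination of two solutions as in [SY, Section 4] and [DS1]. Theorems 1.3 and 1.4 are proved in Sections 4 and 5, independently of Section 3.

The letters $N$ and $c$ stand for large and small positive constants, which may change from line to line.

## 2. Notation and known results

We write $Q_r(y,s)=B_r(y)\times(s-r^2,s]$. The Pucci operators $P^+(M)$ and $P^-(M)$ are the supremum and the infimum of $\operatorname{tr}(aM)$ over $\nu I\le a\le\nu^{-1}I$. Solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense. They refer to $F$ unless another operator is named.

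Positive multiples of subsolutions are subsolutions. A nonnegative subsolution which vanishes continuously on a part of the boundary is extended by zero across that part, and it remains a subsolution.

THEOREM 2.1 (see [CIL], [CC]). *If $v$ is a subsolution and $u$ is a supersolution, then $v-u$ is a $P^+$-subsolution. In the case* (B) *it is a subsolution for $F$ itself. In bounded domains the comparison principle holds. The elliptic Dirichlet problem with continuous data is solvable if every boundary point has an exterior cone.*

The first two assertions follow by doubling variables, from $F(M+M')\le F(M)+P^+(M')$ and, in the case (B), from $F(M+M')\le F(M)+F(M')$.

THEOREM 2.2 (weak Harnack inequality; [KS], [IS]). *There are $c_0\in(0,1)$ and $\kappa>0$, depending on $n,\nu$, with the following property. If $z\ge0$ is a $P^-$-supersolution in $B_{4r}(y)\times(s-2r^2,s+2r^2]$, and $z\ge m$ on a subset of $B_{2r}(y)\times(s-r^2,s)$ of measure $\theta|Q_r|$, then*
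$$z\ge c_0\theta^\kappa m\quad\text{on}\quad B_{2r}(y)\times[s+r^2,s+2r^2].$$

We also use the interior Harnack inequality from the same sources.

THEOREM 2.3 (Carleson estimate; [B], [DS1]). *Let $D$ be a bounded Lipschitz domain and $x,x^*\in D$. If a stationary solution $v\ge0$ in $D$ vanishes continuously on $\partial D\cap B_1(x)$, then $v(x)\le Nv(x^*)$. Here $N$ depends only on $n$, $\nu$, the diameter and Lipschitz character of $D$, and a lower bound for $\operatorname{dist}(x^*,\partial D)$.*

## 3. The Dini case

Put $h(x)=x_n-g(x')$ and $\|x\|=\max(|x'|,|h(x)|)$. We replace $\psi(r)$ by $\psi(r)+r$. Then $\psi(r)\ge r$, and both $h$ and $\|\cdot\|$ have modulus $\psi$.

3.1. *Auxiliary results.* Set
$$c_1=c_02^{-(n+3)\kappa},\qquad \eta=c_0c_12^{-\kappa-1}.$$
Call a point $y$ *$r$-free* if there is a stationary subsolution $w$ in $B_{4r}(y)$ such that
$$0\le w\le1,\qquad w=0\ \text{ outside }\Omega,\qquad w(y)\ge1-\eta.$$
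If $B_{4r}(y)\subset\Omega$, then $y$ is $r$-free, with $w\equiv1$. If $y$ is $r$-free, so is $y+\tau e_n$ for every $\tau>0$, because $F$ does not depend on $x_n$ and $\Omega+\tau e_n\subset\Omega$.

LEMMA 3.1. *Let $y$ be $r$-free, and let $u\ge0$ be a solution in $(\Omega\cap B_{4r}(y))\times(s-2r^2,s+2r^2]$. Suppose that $u\ge m>0$ on a subset of $(\Omega\cap B_{2r}(y))\times(s-r^2,s)$ of measure at least $2^{-n-3}|Q_r|$. Then $u\ge c_1m/2$ at $(y,s+2r^2)$ and on at least half of $Q_r(y,s+2r^2)$. If $B_{4r}(y)\subset\Omega$, this holds on the whole of that cylinder.*

*Proof.* Let $E=B_r(y)\cap\{w>1-c_1/2\}$, so that $y\in E\subset\Omega$. Theorem 2.2, applied to $1-w$, gives $|E|\ge|B_r|/2$ by the choice of $\eta$.

The function $(mw-u)^+$ tends to zero on $\Gamma$. By Theorem 2.1, its extension by zero is a $P^+$-subsolution. Thus $z=m-(mw-u)^+$ is a nonnegative $P^-$-supersolution in the full cylinder, and $z=m$ where $u\ge m$. Theorem 2.2 gives $z\ge c_1m$ on $Q_r(y,s+2r^2)$. At the points of this cylinder with $x\in E$,
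$$u\ge z-m(1-w)\ge c_1m/2.$$
For the last assertion take $w\equiv1$. □

Let $r_j=2^{-j}$ and
$$N_j=N\sum_{i=0}^j2^i\psi(2^{-i}),$$
where $N=N(n,\nu,\psi)\ge1$ is fixed in the next lemma. Then $N_j\ge j$, and (1.1) gives
$$\sum_jr_jN_{j+1}\le4N\sum_i\psi(2^{-i})<\infty.\tag{3.1}$$

LEMMA 3.2. *There is $j_0=j_0(\psi)$ such that the following holds. Let $u\ge0$ be a solution in $C_4$, let $j>j_0$, and let $y$ be $r_j$-free, with $\|y\|\le5/2$ and $|s|\le5/2$.*

(a) *We have $u(y,s)\ge e^{-N_j}u(A,-3)$.*

(b) *If $u\ge m$ on half of $Q_{r_j}(y,s)$, then $m\le e^{N_j}u(A,3)$.*

*Proof.* Put $\tau_i=\psi(4r_i)$. All points $y+\tau e_n$ with $\tau\ge0$ are $r_j$-free, and $B_{4r_i}(y+\tau e_n)\subset\Omega$ when $\tau\ge\tau_i$.

We form a chain on this ray. With radius $r_j$, go from $\tau=0$ to $\tau_{j-1}$ in steps of length at most $r_j$. Double the radius, go on to $\tau_{j-2}$ in steps of length at most $r_{j-1}$, and so on. Stop at $y^*=y+\tau_{j_0}e_n$, with radius $r_{j_0}$.

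The radius $r_i$ occurs at most $10\cdot2^i\psi(2^{-i})$ times. Allowing time $2r_i^2$ for each occurrence, the chain takes time at most $20\sum_{i\ge j_0}r_i\psi(r_i)$. Choose $j_0$ so that this is below $1/8$ and $\tau_{j_0}\le1/4$. Then all the balls involved lie in $\{\|x\|\le3\}$. The point $y^*$ is joined to $A$ by an interior Harnack chain of length $N(n,\psi)$.

For (b), apply Lemma 3.1 along the chain from $y$ to $y^*$. Doubling the radius is allowed, since half of $Q_r$ has measure $2^{-n-3}|Q_{2r}|$. Finish with the Harnack inequality.

For (a), the Harnack inequality gives $u\ge u(A,-3)/N$ on the initial cylinder centered at $y^*$. Apply Lemma 3.1 down the chain, timed to end at $(y,s)$. Halving the radius is allowed, since at those places the lower bound holds on the whole cylinder.

In both cases each step costs the factor $c_1/2$. □

LEMMA 3.3. *There are $K\ge4$ and $\varepsilon\in(0,1)$, depending on $n,\nu$, such that the following holds. Let $v$ be a subsolution near $\overline Q_{Kr}(y,s)$ which vanishes outside $\Omega$. Suppose that $0\le v\le1$ on this cylinder and $v(y,s)\ge1-\varepsilon$. Then $y$ is $r$-free, and $v\ge1/2$ on half of $Q_r(y,s-2r^2)$.*

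*Proof.* Take $\varepsilon=\eta/2$ and $K^2=32/(\nu\eta)$. The second assertion is Theorem 2.2 for $1-v$. For the first, put
$$V(x)=\max_{s-K^2r^2\le t\le s}\Big(v(x,t)-\frac{s-t}{K^2r^2}\Big).$$
Where $V>0$, the maximum is not attained at the initial time. The viscosity inequality for $v$ only requires touching at earlier times, so $F(D^2V,x')\ge-(Kr)^{-2}$ there. Hence
$$w=\Big(V+\frac{|x-y|^2-16r^2}{\nu K^2r^2}\Big)^+$$
is a subsolution in $B_{4r}(y)$. It lies between $0$ and $1$, vanishes outside $\Omega$, and satisfies $w(y)\ge1-\eta$. □

Put
$$n_j=\lceil2N_{j+1}/\varepsilon\rceil,\qquad \rho_j=K\sum_{i\ge j}n_ir_i.$$
By (3.1) we can fix $J>j_0$ with $\psi(\rho_J)\le1/4$.

3.2. *Proof of Theorem* 1.1. We assume $v(A,3)\le1$ and show that $v\le2e^{N_J}$ in $C_2$.

Let $Y=(y,s)$ satisfy $\|y\|,|s|\le9/4$ and $v(Y)>2e^{N_j}$, where $j\ge J$. Let $M$ be the maximum of $v$ on $\overline Q_{Kr_j}(Y)$. If $v(Y)\ge(1-\varepsilon)M$, then Lemmas 3.3 and 3.2(b) give $M\le2e^{N_j}$, which is false. So this cylinder contains a point $Y'$ with $v(Y')\ge e^\varepsilon v(Y)$.

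Suppose that $v>2e^{N_J}$ at some point of $C_2$. Starting there, repeat the step $Y\mapsto Y'$, always with the largest admissible $j$. Each $j$ is used at most $n_j$ times. The total displacement, in space and in time, is therefore at most $\rho_J$. Thus the points stay in $\{\|y\|,|s|\le9/4\}$, while the values of $v$ tend to infinity. This contradicts the continuity of $v$. □

3.3. *Proof of Theorem* 1.2. By Theorem 1.1 we may assume that $v\le1$ in $C_2$ and $u(A,-3)=1$. Fix $(x_0,t_0)\in C_1$, and let
$$P_j=\overline B_{\rho_j}(x_0)\times[t_0-\rho_j,t_0],\qquad M_J=e^{N_J},\qquad M_{j+1}=M_j+e^{-N_{j+1}}.$$
We claim that for $j\ge J$,
$$v(y,s)\le M_ju(y,s)\quad\text{if }(y,s)\in P_j\text{ and }y\text{ is }r_j\text{-free}.\tag{3.2}$$
For $j=J$ this is Lemma 3.2(a).

Assume (3.2), and let $z=(v-M_ju)^+$. Since $F$ is of the form (B), $z$ is a subsolution. This is the only use of convexity. For every $Y=(y,s)$ with $\overline Q_{Kr_j}(Y)\subset P_j$,
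$$z(Y)\le(1-\varepsilon)\sup_{Q_{Kr_j}(Y)}z.$$
Indeed, $z(Y)=0$ if $y$ is $r_j$-free, and otherwise Lemma 3.3 applies. After $n_j$ iterations we get $z\le e^{-2N_{j+1}}$ on $P_{j+1}$. At $r_{j+1}$-free points, Lemma 3.2(a) turns this into $z\le e^{-N_{j+1}}u$. This is (3.2) for $j+1$.

The point $x_0$ is $r_j$-free for all large $j$, and $M_j\le e^{N_J}+1$. The theorem follows. □

## 4. The non-Dini case

We build a long narrow trench which carries a solution from the side of the domain to its middle and lets very little of it escape. Write $x=(s,\xi,z)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$.

We shall choose $M\ge4$ large, $K=8M$, and $\varepsilon$ small, in this order and depending on $n,\nu$. In particular we require
$$K\varepsilon\sqrt M\log M\le1/8.$$
A number $\delta_0$ is taken small last. The constants $N$ do not depend on $\delta_0$. The constants $a,c$ depend only on $n,\nu$.

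4.1. *The domain.* After averaging $\psi(\theta r)$ over $\theta\in[1,2]$, we may assume that $\psi$ is smooth for $r>0$. Solve
$$\delta'=\frac{\delta}{\varepsilon\psi(\delta)},\qquad\delta(5)=\delta_0.$$
Since (1.1) fails, $\delta$ stays positive on $[-5,5]$. Put $H=\psi(\delta)$ and $\Lambda=H/\delta$. Then
$$\delta'=\frac1{\varepsilon\Lambda},\qquad0\le H'\le\frac1{2\varepsilon},\qquad\Lambda\ge\Lambda(5)\to\infty\ \text{ as }\delta_0\to0.$$
For $s\le\sigma$ and $R=\delta(\sigma)/\delta(s)$, the assumptions on $\psi$ give
$$H(\sigma)\le\sqrt R\,H(s),\qquad\frac{\Lambda(s)}R\le\Lambda(\sigma)\le\frac{\Lambda(s)}{\sqrt R},\tag{4.1}$$
$$\varepsilon H(s)\log R\le\sigma-s\le\varepsilon H(\sigma)\log R,\qquad\int_s^5\frac{ds'}{\delta(s')}\le2\varepsilon\Lambda(s).\tag{4.2}$$

The ridge
$$b(s,\xi)=H(s)\Big(1-\Big|\frac{|\xi|}{\delta(s)}-2\Big|\Big)^+$$
has modulus $N\psi$. To see this, take two points at distance $r$, and let $s$ be the smaller of their first coordinates. If $\delta(s)\le r$, both values of $b$ are at most $\psi(2r)$. Otherwise they differ by at most $N\Lambda(s)r\le N\psi(r)$.

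Let $g$ be $Ks$ plus a sum of such ridges with disjoint supports. The $j$-th ridge is translated to $\xi=2^{-j}e$, where $e$ is a unit vector, and its parameter $\delta_0$ is at most $2^{-j-4}$. Put
$$U=\{|s|<5,\ |\xi|<5,\ g<z<5K+10\}.$$
Every boundary point has an exterior cone. Where the ridges accumulate, this follows from $U\subset\{z>Ks\}$.

Fix one ridge and measure $\xi$ from its axis. The trench and its lower half are
$$T=\Big\{|s|<5,\ 0<z-Ks<H(s),\ |\xi|<\delta(s)\Big(1+\frac{z-Ks}{H(s)}\Big)\Big\},\qquad T^-=T\cap\{z-Ks<H(s)/2\}.$$
The curve $\gamma(s)=(s,0,Ks+K\delta(s))$ stays at distance at least $\delta(s)/2$ from $\Gamma$.

Let $v$ solve $F=0$ in $U$ with continuous boundary values in $[0,1]$. We take these to be supported in the disc $\{s=-5\}\cap B_{\delta(-5)/2}(\gamma(-5))$, and equal to $1$ on the concentric disc of half the radius. Let $p$ be the supremum of $v$ over $(U\setminus T^-)\cup(U\cap\{|s|\le1/2\})$. Finally, put
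$$f(z)=K\int_{z/K}^0\frac{ds}{\delta(s)}\quad(-5K\le z\le0),\qquad f(z)=0\quad(z\ge0).$$

LEMMA 4.1. *We have $v\le Npe^{2af(z)}$ in $U$.*

*Proof.* A Harnack chain along $\gamma$ from $\gamma(s)$ to $\gamma(0)$ needs at most an absolute constant times $1+f(Ks)$ balls. Also $v\ge1/N$ at $\gamma(-5+\delta(-5))$, by a barrier at the disc. Hence
$$v(\gamma(s))\le Npe^{af(Ks)}\quad\text{for }-5+\delta(-5)\le s\le0,\qquad1\le Npe^{af(-5K)}.\tag{4.3}$$

We have $v\le p$ outside $T$ and on $\{z=0\}$, and hence also for $z\ge0$. It remains to consider $x=(s,\xi,z)\in T$ with $z<0$. Put $\sigma=z/K>s$.

*The wide part:* $\delta(s)\ge\delta(\sigma)/M$. Here $z-Ks\le H(s)/8$, by (4.1), (4.2) and the choice of $\varepsilon$. Two cases are immediate. If $\sigma>-\varepsilon H(\sigma)/2$, then $|s|\le1/2$ and $v(x)\le p$. If $|x-\gamma(-5)|\le100K\delta(-5)$, then $f(-5K)\le f(z)+N$, and we use $v\le1$ and (4.3).

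Otherwise let
$$s^*=\max(s,-5+\delta(-5)),\qquad x^*=(s^*,0,z+K\delta(s^*)).$$
After dilation by $1/\delta(s)$, the part of $T$ near $x$ is a small $C^1$ perturbation of a round cylinder, possibly cut by the floor and by the face $s=-5$. Theorem 2.3 therefore gives $v(x)\le Nv(x^*)$.

Join $x^*$ to $\gamma(\sigma)$ along the curve $(s',0,z+K\delta(s'))$. By (4.2), we have $\delta\le2\delta(\sigma)$ on $[\sigma,\sigma+\varepsilon H(\sigma)/2]$, so $f(z)\ge K\varepsilon\Lambda(\sigma)/4$. Therefore
$$\int_s^\sigma\frac{ds'}{\delta(s')}\le2\varepsilon\Lambda(s)\le2\varepsilon M\Lambda(\sigma)\le f(z).$$
The Harnack inequality gives $v(x^*)\le Ne^{af(z)}v(\gamma(\sigma))$, and (4.3) finishes this case.

*The narrow part:* $\delta(s)<\delta(\sigma)/M$. Let
$$\Phi=e^{2af(z)}\big(9-|\xi|^2/\delta(s)^2\big).$$
The last factor lies between $5$ and $9$. We have $|f'|\le1/(M\delta(s))$, $|f''|\le|f'|^2$ and $\delta|\delta''|\le(\delta')^2$. Consequently
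$$P^+(D^2\Phi)\le\frac{e^{2af}}{\delta(s)^2}\Big(-2\nu+N(n,\nu)\big(\delta'+M^{-1}\big)\Big)<0$$
if $M$ is large and $\delta_0$ is small. This fixes $M$. On the boundary of the narrow part, either $v\le p$ or the preceding case applies. So $v\le Np\Phi$ there, and the comparison principle completes the proof. □

4.2. *Proof of Theorem* 1.3. Let $x=(s,\xi,z)\in T$ satisfy $z=Ks+H(s)/2$. Let $B$ be the ball of radius $\varepsilon H(s)/8$ centered at $x$. It meets neither the top of $T$ nor the support of the boundary data.

The function $v$ on $T\cap B$, extended by zero, is a subsolution in $B$ supported in $\{|\xi|\le4\delta(s)\}$. Iterate Theorem 2.2 on balls of radius comparable to $\delta(s)$, and then use Lemma 4.1. This gives
$$v(x)\le Np\exp\big(-c\varepsilon\Lambda(s)+2af(K\sigma)\big),\qquad\sigma=s+\frac{H(s)}{4K}.$$

If $\sigma\ge0$, then $f(K\sigma)=0$. If $\sigma<0$, let $R=\delta(\sigma)/\delta(s)$. By (4.1) and (4.2),
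$$\sqrt R\log R\ge\frac1{4K\varepsilon},\qquad f(K\sigma)\le\frac{2K\varepsilon\Lambda(s)}{\sqrt R}.$$
We fix $\varepsilon$ so small that the first inequality forces $4aK/\sqrt R\le c/2$. In both cases $v(x)\le Npe^{-c\varepsilon\Lambda(5)/2}$. By the maximum principle,
$$\sup_{U\setminus T^-}v\le Npe^{-c\varepsilon\Lambda(5)/2}=o(p)\qquad\text{as }\delta_0\to0.$$

Thus for small $\delta_0$, the number $p$ is the supremum of $v$ over $T^-\cap\{|s|\le1/2\}\subset D_1$, while $v(A)=o(p)$. The solutions belonging to the successive ridges are the required $v_j$. □

## 5. The concave case

Let $k=1100$, $m=k^2$ and $n=k+m+3$. Write
$$x=(X,s,y,\zeta,z)\in\mathbb R^k\times\mathbb R\times\mathbb R\times\mathbb R^m\times\mathbb R,$$
and define
$$F(D^2u)=\inf_{I\le a\le kI}\operatorname{tr}(aD_X^2u)+\Delta_{(s,y,\zeta,z)}u.$$

We fill a narrow channel with small obstacles which one admissible diffusion hits and another misses, in the spirit of [BB3]. Next to each obstacle we place the outlet of a thin tube. Where a solution is much larger than what the tubes deliver, the obstacles absorb it, and this shields the bottom of the channel from above. A smaller solution is screened from the obstacles by the outlets, and can travel along the channel.

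5.1. *The domain.* Let $\tau$ be a small power of $1/2$, and set
$$H=\tau^2,\quad r=\tau^{10},\quad\delta=\tau^{19},\quad d=\tau^{20},\quad\rho=d\,\tau^{50/m},\quad\omega=\tau^{100}.$$
Note that $\tau^{21}\le\rho=o(d)$. In this section $N$ and $c$ do not depend on $\tau$.

Let $\varphi_\pm$ be the first Dirichlet eigenfunctions of the balls $B_{\rho\pm\omega}\subset\mathbb R^m$, with maximum $1$. Put $\lambda=\pi/r-2$. Define $\mu>0$ so that $\mu^2+\lambda^2$ is the eigenvalue of $\varphi_-$; then $\mu$ is comparable to $1/\rho$. For $|s|\le6$ let
$$L(s)=2r+\lambda s/\mu=(2+o(1))r,\qquad e(s)=e^{-\mu L(s)}=e(0)e^{-\lambda s}.$$
In particular,
$$e(s)\ge\exp(-N\tau^{-11}).\tag{5.1}$$

Let $p$ range over $\delta\mathbb Z^k$ and $q$ over $d\mathbb Z^m$. Read $q_1/d,\dots,q_{10}/d$ modulo $1/\tau$ as the digits, in base $1/\tau$, of an integer $i(q)\in[0,r/d)$. Put $y_q=(i(q)+\frac12)d$. The map $q\mapsto y_q$ is $\delta$-periodic, and it takes each of its values on the fraction $\tau^{10}$ of the lattice.

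The *channel* is $\{0<y<r\}$, and the *tubes* are
$$T_q=\{|\zeta-q|<\rho,\ y_q<y<y_q+L(s)\}.$$
Let $E\subset\mathbb R^{n-1}\cap\{|s|\le6\}$ be the union of the following sets:

- the *walls* $\{y=0\}$ and $\{y=r\}\setminus\bigcup_qT_q$;
- the *sides* $\{|\zeta-q|=\rho,\ y_q\le y\le y_q+L(s)\}$;
- the *caps* $\{y=y_q,\ |\zeta-q|\le\rho,\ \operatorname{dist}(X,\delta\mathbb Z^k)\ge\rho\}$;
- the *cores* $\{|(X,y,\zeta)-(p,y_q-d/4,q)|\le d/100\}$.

Thus a tube opens into the channel only where $|X-p|<\rho$ for some $p$. Its other end, the *mouth*, lies beyond the wall $y=r$.

Let $E^*$ be the closed $\omega$-neighborhood of $E$. The function
$$g_\tau=H\big(1-\operatorname{dist}(\cdot,E)/\omega\big)^+$$
is supported in $E^*$, equals $H$ on $E$, and has $C^{1/50}$ seminorm at most $1$.

For $j\ge2$, translate $g_{\tau_j}$ by $2^{-j}$ in the variable $y$, where $\tau_j$ tends to zero sufficiently fast. Let $g$ be the maximum of these translates. Then $g\in C^{1/50}$. Put
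$$U=\{|s|<5,\ |y|<5,\ g<z<5\}.$$
We regard $X$ and $\zeta$ as $1$-periodic variables. Every boundary point of $U$ has an exterior cone, since $g\ge0$ and $g$ is locally Lipschitz off $\{y=0\}$, where it vanishes.

Let $u$ solve $F(D^2u)=0$ in $U$ with boundary values $(z-1)^+/4$. Then $0<u\le1$, and $u\in C^2(U)$ by the Evans–Krylov theorem [CC]. From now on we fix $j$, write $\tau=\tau_j$, and measure $y$ from the $j$-th channel. Constants may depend on $j$, but not on any of the $\tau_i$.

5.2. *Auxiliary results.*

LEMMA 5.1. *At points of $U$ which lie in the channel, outside the tubes, and have $z\le3H/4$,*
$$u\le N\tau^{-142}e(s).$$

*Proof.* Choose a smooth $\delta$-periodic matrix $a(X)$ with $I\le a\le kI$. On the annuli $d/200\le|X-p|\le\delta/8$, let it have radial eigenvalue $k$ and tangential eigenvalues $1$. Consider the diffusion with generator
$$\mathcal L=\operatorname{tr}(a(X)D_X^2)+\Delta_{(s,y,\zeta,z)}.$$
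Its components $X$, $(y,\zeta)$, $s$ and $z$ are independent, and $\mathcal Lu\ge0$.

Stop the diffusion at the first time $\sigma$ when it reaches $\partial U$, the level $z=H$, or a mouth. Before that time it stays in the channel or in the tubes. Since $u=0$ on $\partial U\cap\{z\le H\}$, we have
$$u\le\mathbb P(\text{level }H)+\mathbb P(\text{mouth})\tag{5.2}$$
at the starting point.

Prolong the tubes to $y=+\infty$. Let $\sigma'\ge\sigma$ be the first time when $(X,y,\zeta)$ meets a wall, a side or a core. This time is independent of the components $s$ and $z$. We claim that
$$\mathbb P(\sigma'>t)\le N\exp(-c\tau^{-28}t).\tag{5.3}$$
By the Markov property, it suffices to show that $\sigma'\le N\delta^2$ with probability at least $c\tau^{10}$, from any starting point in the channel or the tubes.

If $y\ge r$, the side of the tube is hit within time $\rho^2$ with probability at least $c$.

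Let $0<y<r$. At time $\delta^2$, the component $X$ is within $\delta/16$ of some $p$ with probability at least $c$, by uniform ellipticity. On the annulus, $\mathcal L|X-p|^{1/k}=0$, and the mean exit time is at most $\delta^2$. Hence with probability at least $c$ there is a time in $[\delta^2,N\delta^2]$, determined by $X$ alone, at which $|X-p|\le d/200$.

At that time the independent component $(y,\zeta)$ has density at least $c\delta^{-m-1}$ on a cube of side $\delta$ near its starting point. We take this cube inside $\{0<y<r\}$. The balls of radius $d/200$ centered at the points $(y_q-d/4,q)$ fill a fraction at least $c\tau^{10}$ of it. So the process is in a core with probability at least $c\tau^{10}$. This proves (5.3).

Apply (5.3) and the Gaussian tail bound for $z$, both at time $\tau^{16}$. By (5.1),
$$\mathbb P(\text{level }H)\le N\exp(-c\tau^{-12})\le e(s).$$

For the mouths, consider in $T_q$ the function
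$$\exp\big((\mu-1)(y-y_q-L(s))\big)\,\varphi_+(\zeta-q).$$
It is superharmonic, because $1-1/\mu\le(\rho-\omega)/(\rho+\omega)$. It is at least $c\omega$ on the mouth. Multiply it by a cutoff which vanishes for $y\le y_q+2\rho$ and equals $1$ for $y\ge y_q+3\rho$, and set the result equal to zero outside the tubes.

This gives a function $\Psi\ge0$ which is smooth in the region visited before time $\sigma$, and $\mathcal L\Psi\le N\rho^{-2}e(s)$ there. It vanishes at the starting point. Itô's formula, independence and (5.3) give
$$c\omega\,\mathbb P(\text{mouth})\le N\rho^{-2}e(s)\int_0^\infty e^{\lambda^2t}\,\mathbb P(\sigma'>t)\,dt\le N\tau^{-42}e(s),$$
since $\lambda^2\le N\tau^{-20}$. Now use (5.2). □

Let $x^*$ be the point with
$$X=\tfrac\delta2e_1,\qquad s=0,\qquad y=\tfrac r2,\qquad\zeta=\tfrac d2e_1,\qquad z=\tfrac H2.$$
It belongs to $D_1$. Fix a smooth cutoff $0\le\chi\le1$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$.

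LEMMA 5.2. *We have $u(x^*)\le N\tau^{k-194}e(0)$.*

*Proof.* The function
$$Z(X)=\sum_p\Big(\frac\rho{|X-p|}\Big)^{k-2}\chi\Big(\frac{|X-p|}\delta\Big)$$
satisfies $\Delta Z\le N\rho^{k-2}\delta^{-k}\le V$ away from its poles, where $V=N\tau^{k-42}$. With $\beta^2=2\lambda+1\ge1$, the function
$$\Theta=e(s)\cos\big((\lambda+1)(y-r/2)\big)\Big(e^{\beta(z-3H/4)}+Z(X)+V\Big)$$
is therefore superharmonic in the channel. The cosine is at least $r/4$ there.

Consider the part of $U$ in the channel, outside the closed tubes, where $z<3H/4$ and $\operatorname{dist}(X,\delta\mathbb Z^k)>\rho$. At each of its boundary points, either $u=0$, or Lemma 5.1 applies and the last factor of $\Theta$ is at least $1$. Since $\Delta u\ge F(D^2u)=0$, we get $u\le N\tau^{-152}\Theta$ in this region.

At $x^*$ we have $Z=0$ and $\beta(z-3H/4)\le-c\tau^{-3}$. The lemma follows. □

LEMMA 5.3. *There is a subsolution $W(x')$ in $\{|s|<5\}$, continuous up to $|s|=5$, such that $0\le W\le1$, $W=0$ where $g>0$, and*
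$$W(x^*)\ge c\tau^{860}e(0).$$

*Proof.* We work in $\mathbb R^{n-1}$. On functions independent of $X$, the operator $F$ is the Laplacian. Put
$$P(\zeta)=\Big(1-\sum_q\Big(\frac{2\rho}{|\zeta-q|}\Big)^{m-2}\chi\Big(\frac{|\zeta-q|}d\Big)\Big)^+.$$
It vanishes for $|\zeta-q|\le2\rho$. Since $\rho^{m-2}d^{-m}\le\tau^8$, we have $\Delta P\ge-P$ where $P>0$.

Let $b=2^{-j-2}$, and define
$$W_0=c\cosh(4s/b)\,\sin\big(\pi(y-r-\omega)/b\big)\,P(\zeta)\quad\text{for }0\le y-r-\omega\le b,$$
with $W_0=0$ elsewhere. This is a subsolution which vanishes on $E^*$. We choose $c$ so that $W_0\le1$ for $|s|\le6$.

Let $W_1$ solve $F=0$ in $\{|s|<6,\ 0<y<2b\}\setminus E^*$ with boundary values $W_0$, and extend it by zero. Then $W_0\le W_1\le1$. We follow $W_1$ from a mouth to a core.

*Along the tube.* Beside the mouth, at distance $4\rho$ from the axis, we have $W_0\ge cr$. The Harnack inequality and the Hopf barrier, both at scale $\rho$, give
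$$W_1\ge cr\,\varphi_-(\zeta-q)\quad\text{on the section }y=y_q+L(s)-\rho,\quad|s|\le11/2.$$
Consider
$$\Big(e^{\mu(y-y_q-L(s))}-e^{\mu\rho}e(s)-2e^{-11\mu/2}\cosh\mu s\Big)\varphi_-(\zeta-q).$$
This function is subharmonic for $|\zeta-q|<\rho-\omega$. It is at most $\varphi_-$ on the section above. Within the tube, it is nonpositive for $y=y_q+\rho$ and for $|s|=11/2$. By comparison, $W_1\ge cr\,e(s)$ on the axis at $y=y_q+2\rho$, for $|s|\le21/4$.

*Out of the tube.* Fix $|s|\le5$, and put $o_R=(p,s,y_q-4R,q)$. The Harnack inequality at scale $\rho$, applied through the opening in the cap, gives $W_1\ge cr\,e(s)$ on $B_{\rho/2}(o_\rho)$.

The function $|x'|^{-2m}$ is a subsolution away from the origin, because each matrix defining $F$ on $\mathbb R^{n-1}$ is at least $I$ and has trace at most $2m+2$. So a lower bound on a ball $B_{R/2}$ extends to the concentric ball $B_{2R}$ with loss $2^{-4m-1}$, provided $B_{3R}$ lies in the domain.

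Apply this four times, moving the center by $R$ each time. For $\rho\le R\le d/100$, we pass from $B_{R/2}(o_R)$ to $B_R(o_{2R})$ with loss no worse than $2^{-17m}$. The total loss from scale $\rho$ to scale $d$ is no worse than
$$(\rho/d)^{17m}=\tau^{850}.$$
The Harnack inequality at scale $d$ now gives
$$W_1\ge c\tau^{860}e(s)\quad\text{near the shells }\ |(X,y,\zeta)-(p,y_q-d/4,q)|=d/50,\quad|s|\le5.\tag{5.4}$$

*Along the channel.* Let
$$W_2=c'\tau^{860}e(0)\,e^{-(\pi/r+2)s}\cos\big((\pi/r+1)(y-r/2)\big)\,P(\zeta)$$
on the interval around $y=r/2$ where the cosine is positive, and let $W_2=0$ elsewhere. This is a subsolution. It vanishes on the $\omega$-neighborhoods of the walls, the sides and the caps.

We have $e(0)e^{-(\pi/r+2)s}=e(s)e^{-4s}$. So for small $c'$, (5.4) shows that $W_2\le W_1$ near the shells. Define $W=W_1$ inside the shells and $W=\max(W_1,W_2)$ outside them.

This is a subsolution which vanishes on $E^*$. It is supported in $\{0\le y\le2b\}$, so it vanishes on the other channels as well. Finally, $W(x^*)\ge W_2(x^*)=c'\tau^{860}e(0)$. □

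5.3. *Proof of Theorem* 1.4. The function $zW(x')$ is a subsolution in $U$, and it vanishes on $\Gamma$. Let $v_j$ be the solution in $U$ with these boundary values. Then $0<v_j\le5$ and $v_j\ge zW$. By Lemmas 5.2 and 5.3,
$$\frac{v_j(x^*)}{u(x^*)}\ge c\,\frac{\tau^{862}}{\tau^{k-194}}=c\,\tau^{-44}.$$
Here $c$ depends only on $j$. Choosing each $\tau_j$ small enough makes the ratio at least $j$. This proves Theorem 1.4. □
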